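\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Lifting Soft Homogeneous Relations in One Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Loring and Shulman that norm
bounds on homogeneous noncommutative $*$-polynomials lift from quotients
of $C^*$-algebras. The lift is given by a formula. One multiplies by
$1-h^{1/n}$, where $h$ comes from a geometric series and $n$ is large.
Operator monotonicity of the $n$th root replaces both the quasicentral
approximate units and the infinite sequence of corrections in the
original argument.

We also shorten the passage from this theorem to its principal
application, that cones over separable $C^*$-algebras are inductive limits
of projective $C^*$-algebras.
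\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A norm inequality is often much harder to lift exactly than to lift up to
$\epsilon$. Akemann and Pedersen showed in \cite{AP} that an element $x$ of
a quotient $A/I$ with
\[
\|x^n\|\le C\qquad(C>0)
\]
has a lift obeying the same bound. Loring and Shulman
\cite[Theorems 3.1 and 3.2]{LS} extended this to every finite system
\[
\|p_j(\mathbf x,\mathbf y)\|\le C_j\qquad(C_j>0)
\]
of noncommutative (NC) $*$-polynomials that are homogeneous of positive
degree in the variables $\mathbf x$. The lifts of the variables
$\mathbf y$ can be prescribed in advance. A typical consequence is that
\[
\|x\|\le1,\qquad \|x^*x-xx^*\|\le C
\]
is a liftable pair of relations. Equivalently, its universal
$C^*$-algebra is \emph{projective}: every $*$-homomorphism from it to a
quotient $A/I$ lifts to $A$.

The proof in \cite{LS} follows the plan of \cite{AP}. It starts from the
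existence of quasicentral approximate units \cite{AP,Arv} and establishes
three estimates for them. These allow a lift to be improved, but each
improvement leaves a new commutator error. The exact lift is the limit of
infinitely many corrections, governed by two linked sequences of
tolerances. We know of no other proof. The theorem is quoted in \cite{LS2}
to handle nilpotent variables, and quasicentral approximate units are again
the tool in Shulman's recent work on asymptotic lifts \cite{Sh}.

Here we make a single correction. The idea is to measure errors in the
operator order. Suppose $e$ is a positive contraction in $I$ and we
multiply the variables $\mathbf x$ by $1-e$. This lowers the bound $1$ to
$1-e$, so any error dominated by a small multiple of $e$ is absorbed
completely. We construct a positive contraction $h$ in $I$ for which
$e=h^{1/n}$ makes only errors of this kind.

Beyond functional calculus we use two textbook facts \cite{Ped}. Each
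element of a unital $C^*$-algebra is a linear combination of four
unitaries, and the L\"owner--Heinz inequality holds:
\[
0\le a\le b\implies a^{1/n}\le b^{1/n}\qquad(n=1,2,\dots).
\]
The series that defines $h$ is the iteration of Rubio de Francia \cite{RdF}
from the theory of weights, applied to an average of unitary conjugations.
The formulas that turn a multiplier into lifts are those of \cite{LS}. What
we contribute is the choice of multiplier and the estimate showing that it
works.

All the analysis is in Section~\ref{sec:roots}. The two lifting theorems
follow by substitution in Section~\ref{sec:lifting}, and
Section~\ref{sec:cones} treats cones. Result numbers from \cite{LS} refer
to the 2009 preprint.

\section{Roots of a Single Element Fix Norms}\label{sec:roots}

In this section $B\subseteq\mathbb B(\mathbb H)$ is a unital
$C^*$-algebra, $I$ is a closed two-sided ideal in $B$, and $\pi:B\to B/I$
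is the quotient map. By a \emph{form of degree $d$} we mean a function of
one self-adjoint variable $m$ that is a finite sum of terms
\[
c_0\,m\,c_1\,m\cdots m\,c_d ,
\]
with \emph{coefficients} $c_i$ in $B$.

\begin{lem}\label{lem:series}
Let $b\in I$ be positive and let $U$ be a nonempty finite set of unitaries
in $B$. There are $K\ge1$ and $h\in I$ with $0\le h\le1$ such that
\[
b\le Kh\qquad\text{and}\qquad u^*hu\le Kh\quad(u\in U).
\]
\end{lem}

\begin{proof}
Let $N=|U|$. The map $T(a)=\frac1{2N}\sum_{u\in U}u^*au$ on $I$ is positive
and has norm at most $\frac12$. So
\[
g=b+T(b)+T^2(b)+\cdots
\]
is a positive element of $I$ with $\|g\|\le2\|b\|$ and $g=b+T(g)$. Hence
$b\le g$ and $u^*gu\le2N\,T(g)\le2Ng$. Take $K=2N+2\|b\|$ and $h=g/K$.
\end{proof}

Given a sequence $e_n$ of positive operators, write $t_n=o(e_n)$ if there
are scalars $\epsilon_n\to0$ with
\begin{equation}\label{eq:small}
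|\langle t_n\xi,\eta\rangle|\le
\epsilon_n\,\|e_n^{1/2}\xi\|\,\|e_n^{1/2}\eta\|
\qquad(\xi,\eta\in\mathbb H).
\end{equation}
Such sequences form a vector space closed under adjoints. For self-adjoint
$t_n$, condition \eqref{eq:small} is equivalent to
\begin{equation}\label{eq:order}
-\epsilon_ne_n\le t_n\le\epsilon_ne_n .
\end{equation}
In one direction, put $\eta=\xi$. In the other, polarization gives
\[
2\operatorname{Re}\langle t_n\xi,\eta\rangle\le
\epsilon_n\bigl(\langle e_n\xi,\xi\rangle+\langle e_n\eta,\eta\rangle\bigr),
\]
and we replace $(\xi,\eta)$ by $(\lambda\xi,\eta/|\lambda|)$ and optimize
over $\lambda\in\mathbb C\setminus\{0\}$.

\begin{lem}\label{lem:central}
Let $U$ be a set of unitaries in $B$ closed under adjoints. Suppose
$0\le h\le1$ and $K\ge1$, with $u^*hu\le Kh$ for all $u\in U$. Put
\[
e_n=h^{1/n},\qquad m_n=1-e_n.
\]
If $P$ is a form of degree $d$ with coefficients in the span of $U$, then
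\[
P(m_n)^*P(m_n)-m_n^d\,P(1)^*P(1)\,m_n^d=o(e_n).
\]
\end{lem}

\begin{proof}
The L\"owner--Heinz inequality gives $u^*e_nu\le K^{1/n}e_n$ for $u\in U$.
Using this for both $u$ and $u^*$, we get
\begin{equation}\label{eq:LH}
K^{-1/n}e_n\le u^*e_nu\le K^{1/n}e_n .
\end{equation}
In particular $\|e_n^{1/2}u\xi\|\le K^{1/2}\|e_n^{1/2}\xi\|$. Also
$\|e_n^{1/2}m_n\xi\|\le\|e_n^{1/2}\xi\|$, as $m_n$ is a contraction
commuting with $e_n$. So being $o(e_n)$ is preserved by right
multiplication by $u$ or $m_n$, and, on taking adjoints, by left
multiplication. Thus in the $*$-algebra of sequences generated by $(m_n)$
and the constants $u\in U$, with no closure taken, the $o(e_n)$ sequences
form a $*$-ideal.

By \eqref{eq:LH} and \eqref{eq:order} we have $e_n-u^*e_nu=o(e_n)$, so
\[
m_nu-um_n=u(e_n-u^*e_nu)=o(e_n).
\]
Therefore $(m_n)$ is central modulo that ideal. In the quotient, then,
$P(m_n)$ equals $P(1)m_n^d$, and the lemma follows.
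\end{proof}

\begin{thm}\label{thm:forms}
Let $P_1,\dots,P_J$ be forms of degrees $d_j\ge1$ with
$\|\pi(P_j(1))\|\le1$. There is $h\in I$ with $0\le h\le1$ such that, for
all sufficiently large $n$,
\[
\bigl\|P_j\bigl(1-h^{1/n}\bigr)\bigr\|\le1\qquad(j=1,\dots,J).
\]
\end{thm}

\begin{proof}
Put $a_j=P_j(1)$. Since $\|\pi(a_j)\|\le1$, the sum of positive parts
\[
b=\sum_{j=1}^J(a_j^*a_j-1)_+
\]
lies in $I$. Choose a nonempty finite set $U$ of unitaries, closed under
adjoints, whose span contains all the coefficients of the $P_j$. Take $h$
and $K$ from Lemma~\ref{lem:series}, so that $a_j^*a_j\le1+b\le1+Kh$.

Let $e_n$ and $m_n$ be as in Lemma~\ref{lem:central}. Since $h=e_n^n$,
\[
n\,hm_n\le(e_n+e_n^2+\dots+e_n^n)(1-e_n)\le e_n .
\]
Now $h$ commutes with $m_n$, and $m_n^{2d_j}\le m_n$. So
Lemma~\ref{lem:central} gives $\epsilon_n\to0$ such that, for every $j$,
\begin{align*}
P_j(m_n)^*P_j(m_n)
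&\le m_n^{d_j}(1+Kh)m_n^{d_j}+\epsilon_ne_n\\
&\le m_n+Khm_n+\epsilon_ne_n\\
&\le 1-\Bigl(1-\frac Kn-\epsilon_n\Bigr)e_n .
\end{align*}
This is at most $1$ as soon as $K/n+\epsilon_n\le1$.
\end{proof}

Approximate units that are quasicentral now come out as a by-product. Given
$\epsilon>0$ and finitely many $a\in B$ and $c\in I$, apply the theorem to
the forms $(ma-am)/\epsilon$ and $mc/\epsilon$. For large $n$ the element
$e=h^{1/n}$ satisfies $\|ea-ae\|\le\epsilon$ and $\|c-ec\|\le\epsilon$.

\section{Lifting the Polynomial Relations}\label{sec:lifting}

Write $\mathbf x=(x_1,\dots,x_r)$ and $\mathbf y=(y_1,y_2,\dots)$. An NC
$*$-polynomial $p(\mathbf x,\mathbf y)$ is \emph{homogeneous of degree $d$
in $\mathbf x$} if each of its monomials has exactly $d$ factors taken from
$x_1,x_1^*,\dots,x_r,x_r^*$. If we substitute a form of degree $\ell$ for
each $x_k$ and a fixed element for each $y_i$, such a polynomial becomes a
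form of degree $\ell d$.

Below, $A$ is any $C^*$-algebra, $I$ is an ideal in $A$, and forms have
coefficients in the unitization $\widetilde A$. The first result is
\cite[Theorem 3.1]{LS}.

\begin{thm}\label{thm:main}
For $j=1,\dots,J$, let $C_j>0$ and let $p_j$ be an NC $*$-polynomial that
is homogeneous of degree $d_j\ge1$ in $\mathbf x$. Let $x_1,\dots,x_r$ be
positive elements of $A$, let $y_1,y_2,\dots$ be arbitrary elements of $A$,
and assume
\[
\|p_j(\pi(\mathbf x),\pi(\mathbf y))\|\le C_j\qquad(j=1,\dots,J).
\]
Then there are $z_k\in A$ with $0\le z_k\le x_k$ and $\pi(z_k)=\pi(x_k)$
such that
\[
\|p_j(\mathbf z,\mathbf y)\|\le C_j\qquad(j=1,\dots,J).
\]
\end{thm}

\begin{proof}
Put $z_k(m)=x_k^{1/2}mx_k^{1/2}$. Then
\[
P_j(m)=C_j^{-1}p_j(\mathbf z(m),\mathbf y)
\]
is a form of degree $d_j$ with $\|\pi(P_j(1))\|\le1$.
Theorem~\ref{thm:forms}, with $B=\widetilde A$, provides $m\in1+I$ with
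$0\le m\le1$ and $\|P_j(m)\|\le1$ for all $j$. Take $z_k=z_k(m)$.
\end{proof}

The version with three kinds of variables, \cite[Theorem 3.2]{LS}, needs no
separate construction.

\begin{thm}\label{thm:mixed}
Let $p_j$ and $C_j$ be as in Theorem~\ref{thm:main}, and split
$\{1,\dots,r\}$ into disjoint sets $S_+$, $S_{\mathrm h}$ and
$S_{\mathrm g}$. Let $\mathbf x$ and $\mathbf y$ be tuples in $A$ with
$\|p_j(\pi(\mathbf x),\pi(\mathbf y))\|\le C_j$ for all $j$, and with
\begin{equation}\label{eq:bounds}
\begin{aligned}
0\le x_k&\le D_k&&(k\in S_+),\\
-E_k\le x_k&\le F_k&&(k\in S_{\mathrm h}),\\
\|x_k\|&\le G_k&&(k\in S_{\mathrm g})
\end{aligned}
\end{equation}
for constants $D_k,E_k,F_k,G_k\ge0$. Then there is $m\in1+I$ with
$0\le m\le1$ for which the elements
\[
z_k=\begin{cases}
x_k^{1/2}m^2x_k^{1/2}&(k\in S_+),\\
mx_km&(k\in S_{\mathrm h}),\\
x_km^2&(k\in S_{\mathrm g})
\end{cases}
\]
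are lifts of the $\pi(x_k)$, obey the bounds \eqref{eq:bounds}, and satisfy
$\|p_j(\mathbf z,\mathbf y)\|\le C_j$ for all $j$.
\end{thm}

\begin{proof}
Each $z_k$ is a form of degree two in $m$, with value $x_k$ at $m=1$. Apply
Theorem~\ref{thm:forms} to the forms $C_j^{-1}p_j(\mathbf z,\mathbf y)$,
which have degrees $2d_j$. The $z_k$ are lifts because $\pi(m)=1$. They
obey \eqref{eq:bounds} because $0\le m\le1$. For instance, when
$k\in S_{\mathrm h}$,
\[
-E_k\le-E_km^2\le mx_km\le F_km^2\le F_k.\qedhere
\]
\end{proof}

The preprint of \cite{LS} prints the lower bound in \eqref{eq:bounds} as
$E_k$ rather than $-E_k$. This is a misprint, as the interval has to contain
zero: for $A=I=\mathbb C$ no lift satisfies both $1\le x\le1$ and
$\|x\|\le\frac12$.

\section{Approximating Cones by Projective $C^*$-Algebras}\label{sec:cones}

Let $A$ be separable and let $\mathbf CA=C_0((0,1],A)$. Loring and Shulman
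showed that $\mathbf CA$ is an inductive limit of projective $C^*$-algebras
\cite[Theorem 7.4]{LS}, and Thiel \cite{Th} went on to characterize all
such limits. The deduction in \cite{LS} uses Davidson's order lifting
theorem and, to remove a unit, a theorem of Loring and Pedersen. Neither is
needed if the cone is presented with positive generators.

The next proof combines the use of irreducible representations in
\cite[Lemma 7.1]{LS} with an identity familiar from the order zero maps of
Winter and Zacharias \cite{WZ}. Fix a sequence $\mathbf a=(a_1,a_2,\dots)$
that is dense among the positive contractions of $A$. Here ``homogeneous''
means homogeneous of positive degree in all the variables, and $ta$ denotes
the function $t\mapsto ta$.

\begin{lem}\label{lem:cone}
Let $\mathcal U$ be the universal $C^*$-algebra generated by positive
contractions $x_1,x_2,\dots$ subject to
\[
\|p(\mathbf x)\|\le\|p(\mathbf a)\|
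\quad\text{for every homogeneous NC polynomial }p .
\]
Then $x_k\mapsto ta_k$ defines an isomorphism
$\rho:\mathcal U\to\mathbf CA$.
\end{lem}

\begin{proof}
The $ta_k$ satisfy the relations by homogeneity, so $\rho$ exists. Its
image is closed, and so contains $ta$ for every positive contraction $a$.
It then contains $(ta^{1/l})^l=t^la$ for all $l\ge1$. These functions have
dense span, so $\rho$ is onto.

For injectivity it suffices to show that each nonzero irreducible
representation $\sigma$ of $\mathcal U$ factors through $\rho$. By the
relations of degree one, $a_k\mapsto\sigma(x_k)$ extends to a linear
contraction $\psi$ on $A$. It is positive by the density of the $a_k$. The
relations of degree two give
\[
\|\psi(w_1)\psi(w_2)-\psi(w_3)\psi(w_4)\|\le\|w_1w_2-w_3w_4\|
\]
for $w_i$ in the span of the $a_k$, and so for all $w_i\in A$. In
particular
\[
\psi(a)\psi(bc)=\psi(ab)\psi(c)\qquad(a,b,c\in A).
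\]
Let $a$ run through an increasing approximate unit of $A$. Then $\psi(a)$
converges strongly to a positive contraction $H$, and
\[
H\psi(bc)=\psi(b)\psi(c).
\]
Taking adjoints shows that $\psi(bc)H=\psi(b)\psi(c)$ as well. Each $a_k$
is a square, so $H$ commutes with every $\sigma(x_k)$ and is a scalar
$s\in[0,1]$. If $s=0$ then every $\sigma(x_k)^2$ vanishes, contrary to
$\sigma\ne0$. So $s>0$, and $s^{-1}\psi$ is a $*$-homomorphism. The
representation $f\mapsto s^{-1}\psi(f(s))$ of $\mathbf CA$ sends $ta_k$ to
$\sigma(x_k)$, as required.
\end{proof}

\begin{thm}
For every separable $C^*$-algebra $A$ there is a sequence of surjections
$Q_1\to Q_2\to\cdots$ of projective $C^*$-algebras whose inductive limit is
$\mathbf CA$.
\end{thm}

\begin{proof}
List the homogeneous NC polynomials with coefficients in
$\mathbb Q+i\mathbb Q$ as $p_1,p_2,\dots$, and set
\[
Q_n=C^*\left\langle x_1,x_2,\dots\;\middle|\;
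\begin{array}{ll}
0\le x_k\le1&(\forall k)\\
\|p_j(\mathbf x)\|\le\|p_j(\mathbf a)\|+\frac1n&(j\le n)
\end{array}\right\rangle .
\]
Sending generators to generators gives surjections $Q_n\to Q_{n+1}$. The
limit is universal for positive contractions with
$\|p_j(\mathbf x)\|\le\|p_j(\mathbf a)\|$ for all $j$. By continuity in the
coefficients these are the relations of Lemma~\ref{lem:cone}, so the limit
is $\mathbf CA$.

To lift a $*$-homomorphism from $Q_n$ to a quotient, first lift the image
of each generator to a positive contraction. Only finitely many variables
occur in $p_1,\dots,p_n$. Theorem~\ref{thm:main} replaces the lifts of
those variables by smaller positive lifts that satisfy the $n$ norm
conditions. Thus $Q_n$ is projective.
\end{proof}

\end{document}
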